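\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step \# #1: #2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title[Chaotic Flows and Patlak-Keller-Segel Systems]{Chaotic Flows Suppress Blow-up in Parabolic-parabolic Patlak-Keller-Segel Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

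\begin{abstract}
We study the parabolic-parabolic Patlak-Keller-Segel system on $\T^d$, $d\geq2$, with both the cells and the chemical carried by an incompressible flow of large amplitude $A$. We prove that every $C^{1,\alpha}$ flow which mixes a diffusing scalar within $(\log A)^\beta$ turnover times, $\beta<2$, prevents blow-up. The mass and the initial chemical need not be small, and the initial density may be as large as $A^{1-\ep}$. The result extends to random flows, including stochastic Navier-Stokes flows and the Pierrehumbert flow. Such flows create chemical gradients exponentially fast. The main step is to show that, for a logarithmically long time, these gradients amplify the cell density only polynomially in time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}{\small\tableofcontents}

\section{Introduction}
This paper concerns the parabolic-parabolic Patlak-Keller-Segel (PKS) model of chemotaxis \cite{Patlak,KS} in a moving fluid:
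\begin{equation}\label{PKS0}
\begin{cases}
\pa_t n+U\cdot\na n+\na\cdot(n\na\cc)=\de n,\\
\pa_t\cc+U\cdot\na\cc=\de\cc+n-\overline n,\\
(n,\cc)|_{t=0}=(n_\ini,\cc_\ini),\qquad x\in\T^d=(\R/2\pi\mathbb Z)^d,\quad d\geq2.
\end{cases}
\end{equation}
Here $n\geq0$ is the cell density, $\cc$ is the concentration of the attractant, and a bar denotes the spatial average. Both averages are conserved, and we take $\overline{\cc_\ini}=0$. The velocity is $U(t,x)=Au(At,x)$ with a large amplitude $A$. We fix $\alpha\in(0,1]$ and call $u$ a \emph{flow} if it is measurable, divergence-free, and bounded in $C^{1,\alpha}(\T^d)$ on bounded time intervals.

Measuring time in turnovers of the fluid, we obtain the equivalent system
\begin{equation}\label{PKS}
\begin{cases}
\pa_t n+u\cdot\na n=A^{-1}\big(\de n-\na\cdot(n\na\cc)\big),\\
\pa_t\cc+u\cdot\na\cc=A^{-1}\big(\de\cc+n-\overline n\big).
\end{cases}
\end{equation}
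All results below are stated for \eqref{PKS}.

Without a fluid, planar solutions of mass less than $8\pi$ are global \cite{CC}, while larger masses can blow up \cite{Schweyer}. In a ball of dimension three or more, blow-up occurs at every mass \cite{Winkler}.

For the parabolic-elliptic model, Kiselev and Xu \cite{KX} discovered that a sufficiently strong relaxation enhancing flow \cite{CKRZ} removes the singularities. Iyer, Xu and Zlato\v s \cite{IXZ} showed that a short dissipation time is all that is needed. Shear flows were treated in \cite{BH}, and coupled fluid models in \cite{HKY,CWWW}, among other works.

For the parabolic-parabolic model, the known results rely on special flows. He \cite{He18} and Zeng, Zhang and Zi \cite{ZZZ} used planar monotone shears, with a small initial chemical gradient. Chen, Cui, Wang and Zhang \cite{CCWZ} recently removed this smallness for the planar Couette flow. The works closest to ours are those of He on $\T^3$. They use time-dependent shears, built on an idea of Elgindi, either in alternating directions for arbitrary smooth data \cite{HeI}, or in one direction for masses below $16\pi^2$ \cite{HeII}.

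The difficulty is that stirring also steepens the chemical, and so strengthens the aggregation. The shears of \cite{HeI,HeII} are designed to keep $A^{-1}\int\|\de\cc\|_\infty dt$ bounded. In \cite[Section 1.1]{HeI} a toy model is used to argue that this balance is lost for the exponentially mixing flows of \cite{BBPS21,BCZG}. This leaves open whether the most efficient mixers, which are also the usual models of chaotic stirring, prevent blow-up. We show that they do, in every dimension and for all data.

Our criterion is phrased in terms of the passive scalar equation
\begin{equation}\label{PS}
\pa_tf+u\cdot\na f=A^{-1}\de f.
\end{equation}
Let $S_s^t$ be its propagator from time $s$ to time $t$, and set
\[
\mu_A(s,t):=\sup\big\{\|S_s^tf\|_\infty:\ \|f\|_\infty\leq1,\ \overline f=0\big\}.
\]
This quantity is at most $1$ and is submultiplicative over consecutive intervals. For uniformly Lipschitz flows it needs a time of order at least $\log A$ to drop to $1/2$; see \cite{Seis}.

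Given $\ep\in(0,1)$ and $K\geq1$, we consider all data $(n_\ini,\cc_\ini)\in C(\T^d)\times C^1(\T^d)$ with
\begin{equation}\label{data}
n_\ini\geq0,\qquad 0<\|n_\ini\|_\infty\leq A^{1-\ep},\qquad \overline{\cc_\ini}=0,\qquad \|\cc_\ini\|_\infty+A^{-1/2}\|\na\cc_\ini\|_\infty\leq K.
\end{equation}
The constant $K$ is arbitrary, so any fixed smooth data satisfy \eqref{data} for large $A$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\beta\in[1,2)$, $\ep\in(0,1)$ and $K,L\geq1$. There are $A_0$ and $C$, depending only on $d,\alpha,\beta,\ep,K,L$, with the following property. Let $A\geq A_0$, and let $u$ be a flow, possibly depending on $A$, such that
\begin{equation}\label{hyp}
\|\na u(s)\|_{C^\alpha}\leq L\quad\text{and}\quad \mu_A\big(s,\,s+L(\log A)^\beta\big)\leq\tfrac12\qquad\text{for all }s\geq0.
\end{equation}
Then every solution of \eqref{PKS} with data \eqref{data} is global, and for all $t\geq0$,
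\begin{equation}\label{decay}
\frac{\|n(t)-\overline n\|_\infty}{\|n_\ini\|_\infty}+\|\cc(t)\|_\infty\leq A^{\ep}\exp\Big\{-\frac{t}{C(\log A)^\beta}\Big\}.
\end{equation}
\end{theorem}

The standard examples of chaotic flows are random. Along a single realization there are arbitrarily long periods of poor mixing, and the velocity may be unbounded. The next theorem allows for both.

\begin{theorem}\label{thm:random}
Let $u$ be a random flow whose law is invariant under integer time shifts. Assume that, for some $C_0\geq1$,
\begin{equation}\label{hypR}
\mathbb E\sup_{0\leq t\leq1}\|\na u(t)\|_{C^\alpha}^2<\infty,\qquad \lim_{A\to\infty}\mathbb P\big(\mu_A(0,C_0\log A)>A^{-1}\big)=0.
\end{equation}
Let $\ep\in(0,1)$ and $K\geq1$. There are events $\Omega_A$ with $\mathbb P(\Omega_A)\to1$ as $A\to\infty$ on which every solution of \eqref{PKS} with data \eqref{data} is global and satisfies \eqref{decay} with $\beta=1$ and $C=C(C_0)$.
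\end{theorem}

The linear estimates of Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS21} and of Cooperman, Iyer and Son \cite{CIS} supply flows to which these theorems apply. They are described precisely in Section \ref{Sec:Ex}.

\begin{cor}\label{cor}
\textup{a)} The conclusion of Theorem \ref{thm:random} holds for the statistically stationary solutions of the stochastic Navier-Stokes equations on $\T^2$ and of their hyperviscous version on $\T^3$, with the forcing of \cite{BBPS21}.

\noindent\textup{b)} It holds for the Pierrehumbert flow on $\T^2$.

\noindent\textup{c)} For every $d\geq2$ and all large $A$, some time-periodic sequence of sinusoidal shears satisfies \eqref{hyp} with $\beta=1$ and $L=L(d)$.
\end{cor}

We next explain why a new estimate is needed. A chaotic flow drives the chemical down to the Batchelor scale $A^{-1/2}$, where $|\na\cc|\sim KA^{1/2}$. At this scale chemotaxis, diffusion and stretching are all of order one, so the aggregation term is not a perturbation. A direct estimate lets the density grow like $e^{CK^2t}$. Over one mixing time this is a factor $A^{CK^2}$. Unless $K$ is small, such growth would take $n$ beyond size $A$, where the cells begin to change the chemical within one turnover.

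The following theorem shows that this growth does not take place. It makes no mixing assumption.

\begin{theorem}\label{thm:short}
Let $\beta\in[1,2)$, $\ep\in(0,1)$ and $K\geq1$. There are $A_0$ and $C$, depending only on $d,\alpha,\beta,\ep,K$, with the following property. Let $A\geq A_0$ and $L,T\geq1$ with $LT\leq(\log A)^\beta$. Let $u$ be a flow with $\|\na u(t)\|_{C^\alpha}\leq L$ on $[0,T]$. Then every solution of \eqref{PKS} with data \eqref{data} exists on $[0,T]$, and there
\begin{align}
\|n(t)\|_\infty&\leq(\log A)^{C(1+LT/\log A)}\|n_\ini\|_\infty\leq\tfrac12A^{\ep/2}\|n_\ini\|_\infty,\label{short_n}\\
\|\cc(t)-S_0^t\cc_\ini\|_\infty&\leq A^{-\ep/4}.\label{short_c}
\end{align}
\end{theorem}

Under \eqref{hyp} the chemical therefore becomes small long before the cells can concentrate. From then on, the system is a perturbation of \eqref{PS}.

\begin{rmk}
Theorem \ref{thm:main} does not cover all relaxation enhancing flows, and we do not prove that $\beta<2$ is necessary. The general bounds of \cite{CZDE,FI} for flows that mix exponentially without diffusion are not strong enough to give \eqref{hyp}. In particular, we have not verified \eqref{hyp} for the steady flow of \cite{JZ}. The Lipschitz flow of \cite{ELM} falls outside our regularity class. Throughout the paper, the cells do not act back on the fluid.
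\end{rmk}

\section{Battle Plan}\label{Sec:Plan}
We write $\lambda:=\log A$. This section reduces the three theorems to two propositions. We begin with the local theory, which is justified in Appendix \ref{App}.

\begin{theorem}\label{thm:local}
For any flow $u$ and any data in $C(\T^d)\times C^1(\T^d)$ with $n_\ini\geq0$, the system \eqref{PKS} has a unique maximal mild solution $(n,\cc)\in C([0,T_{\max});C\times C^1)$, and $n\geq0$. If $T_{\max}<\infty$, then $\|n(t)\|_\infty$ is unbounded on $[0,T_{\max})$. The solution is smooth if $u$ and the data are smooth.
\end{theorem}

Suppose that $\|\na u\|_{C^\alpha}\leq L$ with $L\geq1$. We pass to the Batchelor scale by using $Lt$ as the new time and $y=\sqrt{AL}\,x$ as the new space variable. With $v=\sqrt{A/L}\,u$ and $h=(n-\overline n)/(AL)$, the system becomes
\begin{subequations}\label{Bat}
\begin{align}
\pa_tn+v\cdot\na n&=\de n-\na\cdot(n\na\cc),\label{Bat_n}\\
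\pa_t\cc+v\cdot\na\cc&=\de\cc+h.\label{Bat_c}
\end{align}
\end{subequations}
All functions are periodic on $\R^d$, with a large period. The new velocity has $|\na v|\leq1$ and $[\na v]_\alpha\leq A^{-\alpha/2}$, so it is nearly linear on balls of moderate size. The first proposition is the core of the paper.

\begin{pro}\label{pro:window}
Let $K\geq1$, $T\geq0$ and $\delta\in(0,1]$. Let $v,h,\cc$ be periodic and satisfy \eqref{Bat_c} on $[-1,T]$, with
\[
\na\cdot v=0,\qquad|\na v|\leq1,\qquad[\na v(t)]_\alpha\leq\delta,\qquad|h|\leq\delta,\qquad|\cc|\leq K.
\]
Let $n\geq0$ be a bounded periodic solution of \eqref{Bat_n} on $[0,T]$. Then, with $C_1=C_1(d,K)\geq1$,
\begin{equation}\label{window}
\|n(T)\|_\infty\leq C_1\big((1+T)^{3d/2}+\delta e^{C_1T}\big)\|n(0)\|_\infty.
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We use the variables of \eqref{Bat}, in which the time interval is $[0,LT]$. Let $[0,T_\star)$ be the largest subinterval on which the solution exists and the bootstrap hypothesis
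\begin{equation}\label{boot}
\|n(t)\|_\infty\leq A^{1-\ep/2}
\end{equation}
holds. There $|h|\leq A^{-\ep/2}$. By the maximum principle, $\cc$ differs from the passive evolution of $\cc_\ini$ by at most $\lambda^2A^{-\ep/2}\leq A^{-\ep/4}$. This gives \eqref{short_c} and $|\cc|\leq K+1$.

In the new variables $|\na\cc_\ini|\leq K$. Duhamel's formula and Lemma \ref{lem:P} give $|\na\cc|\leq C$ for $t\leq1$. Lemmas \ref{lem:P} and \ref{lem:G} then give $\|n(t)\|_\infty\leq C\|n_\ini\|_\infty$ for $t\leq1$.

For later times we use Proposition \ref{pro:window} with $K+1$ in place of $K$, and set
\[
\delta=A^{-\min\{\alpha,\ep\}/2},\qquad T_0=C_1^{-1}\log(1/\delta).
\]
Thus $T_0$ is a fixed multiple of $\lambda$. Over any window in $[1,T_\star)$ of length at most $T_0$, the norm $\|n\|_\infty$ grows by a factor of at most $C_1((1+T_0)^{3d/2}+1)$, which is less than $\lambda^{2d}$ for large $A$. At most $1+LT/T_0$ windows are needed. This proves the first inequality of \eqref{short_n}. The second holds for large $A$ because $\lambda^{\beta-1}\log\lambda=o(\lambda)$.

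By \eqref{data}, we have improved \eqref{boot} by a factor of two. Continuity and Theorem \ref{thm:local} extend the solution and the estimates to all of $[0,LT]$.
\end{proof}

We return to the variables of \eqref{PKS}. Given integers $t_1\geq0$ and $\tau\geq1$, we divide $[t_1,\infty)$ into blocks with endpoints $s_j=t_1+j\tau$. We measure the failure of the flow on the $j$-th block by
\begin{equation}\label{xi}
\xi_j:=\mathbf 1_{\{\mu_A(s_j,s_{j+1})>1/2\}}+\lambda^{-5/2}\sum_{s_j\leq i<s_{j+1}}\ell_i,\qquad \ell_i:=\Big\lceil1+\sup_{i\leq t\leq i+1}\|\na u(t)\|_\infty\Big\rceil.
\end{equation}

\begin{pro}\label{pro:long}
Let $A\geq A_0(d,\ep)$ and $0<N\leq A^{1-\ep/2}$. Assume that a solution of \eqref{PKS} exists up to time $t_1$, with $\|n(t_1)\|_\infty\leq N$ and $\|\cc(t_1)\|_\infty\leq\lambda^{-3}$. Assume also that
\begin{equation}\label{avg}
\xi_0+\dots+\xi_{J-1}\leq J/2\qquad\text{for all }J\geq1.
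\end{equation}
Then the solution is global, and
\begin{equation}\label{long}
N^{-1}\|n(t)-\overline n\|_\infty+\lambda^3\|\cc(t)\|_\infty\leq3\cdot2^{-J/2}\qquad\text{for }t\in[s_J,s_{J+1}],\ J\geq0.
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\tau=\lceil L\lambda^\beta\rceil$, $j_1=\lceil\log_2(2K\lambda^3)\rceil$ and $t_1=j_1\tau$. For large $A$ we have $Lt_1\leq\lambda^{1+\beta/2}$, and $1+\beta/2<2$. Theorem \ref{thm:short} therefore applies on $[0,t_1]$. It gives $\|n\|_\infty\leq N:=A^{\ep/2}\|n_\ini\|_\infty$ and $\|\cc\|_\infty\leq K+1$ on this interval, and
\[
\|\cc(t_1)\|_\infty\leq2^{-j_1}K+A^{-\ep/4}\leq\lambda^{-3}.
\]
By \eqref{hyp}, $\xi_j\leq\lambda^{-5/2}(L+2)\tau\leq1/2$, so Proposition \ref{pro:long} applies. Combining the two stages, we find for all $t\geq0$ that
\[
N^{-1}\|n(t)-\overline n\|_\infty+\|\cc(t)\|_\infty\leq C\,2^{j_1/2}\,2^{-t/(2\tau)}.
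\]
Since $2^{j_1/2}\leq C\lambda^{3/2}$, this implies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Take $t_1=\tau=\lceil C_0\lambda\rceil$. Let $\Omega_A$ be the event on which \eqref{avg} holds and
\begin{equation}\label{event}
\sup_{0\leq t\leq\tau}\|\na u(t)\|_{C^\alpha}\leq\lambda^{3/4},\qquad\mu_A(0,\tau)\leq A^{-1}.
\end{equation}
By stationarity and Chebyshev's inequality, the first condition in \eqref{event} fails with probability at most $C\tau\lambda^{-3/2}\to0$. The second fails with vanishing probability by \eqref{hypR}. The sequence $(\xi_j)$ is stationary and nonnegative, so the maximal ergodic inequality gives
\[
\mathbb P\big(\eqref{avg}\text{ fails}\big)\leq2\,\mathbb E\xi_0\leq2\,\mathbb P\big(\mu_A(0,\tau)>\tfrac12\big)+C\tau\lambda^{-5/2}\longrightarrow0.
\]
Hence $\mathbb P(\Omega_A)\to1$. On $\Omega_A$, apply Theorem \ref{thm:short} with $L=\lambda^{3/4}$, $T=\tau$ and $\beta=15/8$. It gives $\|n\|_\infty\leq A^{\ep/2}\|n_\ini\|_\infty$ on $[0,\tau]$ and $\|\cc(\tau)\|_\infty\leq K/A+A^{-\ep/4}\leq\lambda^{-3}$. We conclude with Proposition \ref{pro:long} as in the previous proof, now with $j_1=1$.
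\end{proof}

\subsection{Sketch of the Estimates}
\

\noindent\textbf{A. Growth of the Cell Density.} Near a fluid trajectory we replace the velocity by its linear part, as in Batchelor's theory of passive scalars \cite{Batchelor}. In Lagrangian coordinates the chemical then solves a heat equation whose coefficients depend only on time. It is smooth on the scale of the diffusion ellipsoid, the set reached by diffusion up to time $T$. This ellipsoid may be exponentially eccentric, but the logarithm of its volume is only $O(T)$.

Relative to this ellipsoid we prove two facts. Chemotaxis collects cells only from a distance $O(\sqrt T)$, and $\log n$ has a gradient of size $O(T)$. Together they bound $n$ by $T^{3d/2}$. The gradient bound is an anisotropic version of Hamilton's estimate for the heat equation \cite{Hamilton}.

The linearization error grows exponentially, but it starts at a negative power of $A$. It is harmless for a time proportional to $\log A$, after which we linearize again. Cutting time into windows on which a smooth flow is simple at small scales is in the spirit of Yomdin's work on volume growth \cite{Yomdin}.

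\smallskip
\noindent\textbf{B. Enhanced Dissipation.} Once the chemical is small, we compare the solution with a passive scalar over one mixing time, following the strategy of \cite{KX,IXZ,HeII}. We work in $L^\infty$ with estimates that are invariant under parabolic scaling. For this reason large values of $\na u$ enter only through their time average.

\smallskip
Section \ref{Sec:Lin} treats linear flows, and Section \ref{Sec:Gen} proves Proposition \ref{pro:window}. Section \ref{Sec:ED} proves Proposition \ref{pro:long}, and Section \ref{Sec:Ex} proves Corollary \ref{cor}.

\subsection{Notation}
Constants $C$ may vary between lines and never depend on $A$ or on time. In Sections \ref{Sec:Lin} and \ref{Sec:Gen} they depend only on $d$ and $K$. In Section \ref{Sec:ED} and Lemma \ref{lem:P} they depend only on $d$. For a matrix, $|\cdot|$ is the operator norm, and $G:H=\tr(GH^{\mathsf T})$. We write $[\cdot]_\alpha$ for the H\"older seminorm on $\R^d$ and $\|\cdot\|_{C^\alpha}=\|\cdot\|_\infty+[\cdot]_\alpha$. For a weight $w$ we set $\|f\|_w=\sup|f|/w$. The propagator of $\pa_tf+v\cdot\na f=\de f$ is denoted by $P_s^t$.

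\section{The Linear Flow Estimate}\label{Sec:Lin}
In this section the velocity is linear in space and the chemical has no source.

\begin{lem}\label{lem:lin}
Let $T\geq0$, $K\geq1$, and let $M:[-1,T]\to\R^{d\times d}$ be measurable with $|M|\leq1$. Let $\cc^*$ and $n^*$ be the bounded solutions on $\R^d$ of
\begin{align}
\pa_t\cc^*+My\cdot\na\cc^*&=\de\cc^*&&\text{on }[-1,T],\qquad\|\cc^*(-1)\|_\infty\leq K,\label{lin_c}\\
\pa_tn^*+My\cdot\na n^*&=\de n^*-\na\cdot(n^*\na\cc^*)&&\text{on }[0,T],\qquad n^*(0)\equiv1.\label{lin_n}
\end{align}
Then $0<n^*(T,y)\leq C(1+T)^{3d/2}$ for all $y\in\R^d$.
\end{lem}

\begin{proof}
\step{1}{Lagrangian Coordinates}
Let $\Phi'=M\Phi$ with $\Phi(0)=I$. Put $c(t,a)=\cc^*(t,\Phi(t)a)$ and $\rho(t,a)=n^*(t,\Phi(t)a)$. With $G(t)=\Phi^{-1}\Phi^{-\mathsf T}$, the equations become
\begin{equation}\label{Lag}
\pa_tc=G:\na^2c,\qquad\pa_t\rho=\na\cdot\big(G(\na\rho-\rho\na c)\big),\qquad\rho(0)\equiv1.
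\end{equation}
Define $Q(t)=\int_{-1}^tG(r)dr$, and for $t\geq0$ set
\[
B=Q^{-1/2}GQ^{-1/2},\qquad b=\tr B=\frac d{dt}\log\det Q,\qquad\Theta=1+\int_0^Tb\,dt.
\]
We have $e^{-2|t|}I\leq G(t)\leq e^{2|t|}I$. Hence $Q(0)\geq e^{-2}I$ and $Q(T)\leq(e^2+e^{2T})I$, so that
\begin{equation}\label{Theta}
\Theta\leq C(1+T).
\end{equation}

The function $c(t)$ is the convolution of $c(-1)$ with the Gaussian of covariance $2Q(t)$. Its derivatives of order at most three with respect to $Q(t)^{-1/2}a$ are therefore bounded by $C$. Write $H=Q^{1/2}(\na^2c)Q^{1/2}$ and $g=G:\na^2c=\tr(BH)$. Since $B\geq0$, we obtain
\begin{equation}\label{c_bds}
|Q^{1/2}\na c|+|H|\leq C,\qquad|g|+|Q^{1/2}\na g|\leq Cb\qquad\text{on }[0,T].
\end{equation}

On $[0,T]$ the equation for $\rho$ is uniformly parabolic, and its coefficients have bounded spatial derivatives of all orders. So $\rho$ is smooth in $a$ with bounded derivatives. Its zeroth order term is $-g\rho$. The maximum principle and \eqref{c_bds} show that $\rho>0$ and that $\psi:=\log\rho$ satisfies
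\begin{equation}\label{psi}
|\psi|\leq C\Theta.
\end{equation}

\step{2}{The Gradient Estimate}
We claim that
\begin{equation}\label{grad}
q:=\na\psi\cdot Q\na\psi\leq C\Theta^2\qquad\text{on }[0,T]\times\R^d.
\end{equation}
Let $p=\na\psi\cdot G\na\psi$. By \eqref{Lag},
\[
\pa_t\psi=G:\na^2\psi+p-G\na c\cdot\na\psi-g.
\]
In terms of the operator $\mathcal L=\pa_t-G:\na^2-G(2\na\psi-\na c)\cdot\na$, this equation and its gradient read
\begin{equation}\label{Lpsi}
\mathcal L\psi=-p-g,\qquad\mathcal L\na\psi=-(\na^2c)\,G\na\psi-\na g.
\end{equation}
Put $z=Q^{1/2}\na\psi$, so that $q=|z|^2$ and $p=z\cdot Bz$. Since $Q'=G$,
\[
\mathcal Lq=p-2\tr\big(G\,\na^2\psi\,Q\,\na^2\psi\big)-2z\cdot HBz-2z\cdot Q^{1/2}\na g.
\]
The trace is nonnegative, and $|Bz|^2\leq bp$. By \eqref{c_bds} and Young's inequality, there is $C_2=C_2(d,K)$ such that
\[
\mathcal Lq\leq p+C\sqrt{q\,b\,p}+Cb\sqrt q\leq\frac b\Theta\,q+C_2\Theta\,(p+b).
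\]

The coefficient $b/\Theta$ has time integral less than one, and the term containing $p$ can be cancelled by \eqref{Lpsi}. Precisely, let $\theta(t)=\exp\{-\Theta^{-1}\int_0^tb\}\in[e^{-1},1]$. Then
\[
\mathcal L\big(\theta q+C_2\Theta\psi\big)\leq C_2\Theta\,(b-g)\leq C\Theta b.
\]
The function $\theta q+C_2\Theta\psi$ is bounded and vanishes at $t=0$. By the maximum principle it is at most $C\Theta^2$. Together with \eqref{psi}, this proves \eqref{grad}.

\step{3}{The Local Mass Estimate}
Use $Q(T)^{-1/2}a$ as the new space variable. This preserves the form of \eqref{Lag} and the quantities $b$, $q$ and $\na c\cdot Q\na c$. So we may assume $Q(T)=I$, and then $\int_0^T\tr G\,dt\leq d$. By \eqref{c_bds},
\[
|G\na c|\leq|G^{1/2}|\,|G^{1/2}Q^{-1/2}|\,|Q^{1/2}\na c|\leq C\sqrt{b\,\tr G}.
\]
Fix $a_0\in\R^d$ and let $\phi(a)=\exp\{-\Theta^{-1/2}(1+|a-a_0|^2)^{1/2}\}$. We have $|\na\phi|\leq\Theta^{-1/2}\phi$ and $\na^2\phi\leq\phi I$. Therefore
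\[
\frac d{dt}\int\rho\phi\,da=\int\rho\,\big(G:\na^2\phi+G\na c\cdot\na\phi\big)da\leq\Big(\tr G+C\Theta^{-1/2}\sqrt{b\,\tr G}\Big)\int\rho\phi\,da.
\]
By the Cauchy-Schwarz inequality, the factor in parentheses has time integral at most $d+C\sqrt d$. It follows that
\begin{equation}\label{mass}
\int\rho(T)\phi\,da\leq C\int\phi\,da\leq C\Theta^{d/2}.
\end{equation}

\step{4}{Conclusion}
Since $Q(T)=I$, the estimate \eqref{grad} says that $|\na\log\rho(T)|\leq C\Theta$. On a ball of radius $(C\Theta)^{-1}\leq1$ around $a_0$ we thus have $\rho(T)\geq e^{-1}\rho(T,a_0)$ and $\phi\geq e^{-2}$. Now \eqref{mass} gives $\rho(T,a_0)\leq C\Theta^{3d/2}$, and \eqref{Theta} finishes the proof.
\end{proof}

\section{Growth of the Cell Density in General Flows}\label{Sec:Gen}
We prove Proposition \ref{pro:window} by comparing \eqref{Bat} with \eqref{lin_c}--\eqref{lin_n} around each fluid trajectory.

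\step{1}{Preliminaries}
Apply Duhamel's formula for \eqref{Bat_c} on $[t-1,t]$ and use Lemma \ref{lem:P}. This gives
\begin{equation}\label{gradc}
\|\na\cc(t)\|_\infty\leq C,\qquad0\leq t\leq T.
\end{equation}
We regard \eqref{Bat_n} as a linear equation for $n$ with the bounded drift $v+\na\cc$. Let $\widetilde n$ be its periodic solution with $\widetilde n(0)\equiv1$. It is bounded by Lemmas \ref{lem:P} and \ref{lem:G}. By the comparison principle, $n\leq\|n(0)\|_\infty\,\widetilde n$. So it suffices to bound $\widetilde n(T,y_0)$ for an arbitrary point $y_0$.

Let $X'=v(t,X)$ with $X(T)=y_0$. Replace each scalar $f(t,y)$ by $f(t,X(t)+y)$, and replace $v$ by $v(t,X(t)+y)-v(t,X(t))$. The equations and assumptions are unchanged. Hence we may assume that $y_0=0$ and $v(t,0)\equiv0$.

Let $M(t)=\na v(t,0)$, $R=v-My$ and $w=1+|y|^2$. Then
\begin{equation}\label{R}
\na\cdot R=0,\qquad|R|\leq\delta|y|^{1+\alpha}\leq\delta w.
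\end{equation}
Let $\cc^*$ and $n^*$ solve \eqref{lin_c}--\eqref{lin_n} with $\cc^*(-1)=\cc(-1)$. We apply Lemma \ref{lem:P} to the field $My$ on intervals of length at most one, and Lemma \ref{lem:lin} on each interval $[0,t]$. This yields
\begin{equation}\label{star}
\|\na\cc^*(t)\|_\infty\leq C\big(1+(1+t)^{-1/2}\big)\quad(t>-1),\qquad\|n^*(t)\|_\infty\leq C(1+t)^{3d/2}\quad(t\geq0).
\end{equation}

\step{2}{Comparison of the Chemicals}
The difference $\mathbb W=\cc-\cc^*$ vanishes at $t=-1$ and solves
\[
\pa_t\mathbb W+v\cdot\na\mathbb W-\de\mathbb W=h-R\cdot\na\cc^*.
\]
The right side grows at most quadratically in $y$, so Duhamel's formula applies. By \eqref{R}, \eqref{star} and the weighted estimate \eqref{P2}, for $0\leq t\leq T$,
\begin{equation}\label{W}
\|\na\mathbb W(t)\|_w\leq C\delta\int_{-1}^t\frac{e^{C(t-r)}}{\sqrt{t-r}}\Big(1+\frac1{\sqrt{1+r}}\Big)dr\leq C\delta e^{Ct}.
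\end{equation}

\step{3}{Comparison of the Densities}
The difference $\mathbb V=\widetilde n-n^*$ is bounded and vanishes at $t=0$. Since $R$ is divergence-free,
\[
\pa_t\mathbb V+v\cdot\na\mathbb V-\de\mathbb V=-\na\cdot\big(\mathbb V\na\cc+n^*\na\mathbb W+n^*R\big).
\]
By \eqref{R}, \eqref{star} and \eqref{W}, we have $\|n^*(\na\mathbb W+R)(r)\|_w\leq C\delta e^{Cr}$. Duhamel's formula, \eqref{P2} and \eqref{gradc} now give
\[
\|\mathbb V(t)\|_w\leq C\delta e^{Ct}+C\int_0^t\frac{e^{C(t-r)}}{\sqrt{t-r}}\,\|\mathbb V(r)\|_w\,dr.
\]
Lemma \ref{lem:G} yields $\|\mathbb V(T)\|_w\leq C\delta e^{CT}$. Since $w(0)=1$,
\[
\widetilde n(T,0)\leq n^*(T,0)+\|\mathbb V(T)\|_w\leq C(1+T)^{3d/2}+C\delta e^{CT}.
\]
This proves \eqref{window}. \qed

\section{Nonlinear Enhanced Dissipation}\label{Sec:ED}
We prove Proposition \ref{pro:long}, in the variables of \eqref{PKS}. Put $m=n-\overline n$ and $Z=(m,\cc)$. Both components have average zero. For pairs of functions we use the norm
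\[
\|(f_1,f_2)\|_*=N^{-1}\|f_1\|_\infty+\lambda^3\|f_2\|_\infty.
\]
The propagator $S_s^t$, acting on each component, does not increase this norm. By assumption $\overline n\leq N$ and $\|Z(t_1)\|_*\leq2$. We work on the largest interval $[t_1,T_\star)$ on which the solution exists and $\|n\|_\infty\leq5N$.

\step{1}{Short Intervals}
Let $\ell\geq1$. Consider an interval $[s,t]$ of length at most $1/\ell$ on which $|\na u|\leq\ell$. Lemma \ref{lem:P}, in the variable $y=\sqrt A\,x$, gives for $s\leq r'<r\leq t$
\begin{equation}\label{S}
\|\na S_{r'}^rf\|_\infty\leq C\sqrt{\frac A{r-r'}}\,\|f\|_\infty,\qquad\|S_{r'}^r\na\cdot F\|_\infty\leq C\sqrt{\frac A{r-r'}}\,\|F\|_\infty.
\end{equation}
Let $m_*=\sup_{[s,t]}\|m\|_\infty$. Duhamel's formula for the chemical gives, for $s<r\leq t$,
\[
\|\cc(r)-S_s^r\cc(s)\|_\infty\leq A^{-1}m_*,\qquad\|\na\cc(r)\|_\infty\leq C\sqrt{\frac A{r-s}}\,\big(\|\cc(s)\|_\infty+A^{-1}m_*\big).
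\]
We insert the second bound into Duhamel's formula for $m$. Since $\int_s^r(r-r')^{-1/2}(r'-s)^{-1/2}dr'=\pi$, we obtain
\[
\|m(r)-S_s^rm(s)\|_\infty\leq CN\big(\|\cc(s)\|_\infty+A^{-1}m_*\big).
\]
For large $A$ we have $\lambda^3N/A\leq\lambda^{-3}$. The bounds above then imply
\[
\|Z(r)-S_s^rZ(s)\|_*\leq C\lambda^{-3}\sup_{[s,t]}\|Z\|_*.
\]
In particular $\sup_{[s,t]}\|Z\|_*\leq2\|Z(s)\|_*$ for large $A$. Hence, with $\eta=C\lambda^{-3}$,
\begin{equation}\label{onestep}
\|Z(r)-S_s^rZ(s)\|_*\leq\eta\,\|Z(s)\|_*,\qquad s\leq r\leq t.
\end{equation}

\step{2}{One Block}
Divide each interval $[i,i+1]$ into $\ell_i$ equal parts. The block $[s_j,s_{j+1}]$ then consists of $k_j=\sum_{s_j\leq i<s_{j+1}}\ell_i$ intervals to which \eqref{onestep} applies. By induction over these intervals,
\[
\|Z(t)-S_{s_j}^tZ(s_j)\|_*\leq\big((1+\eta)^{k_j}-1\big)\|Z(s_j)\|_*\leq(e^{\eta k_j}-1)\|Z(s_j)\|_*
\]
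throughout the block.

Let $\mu'=\frac12$ if $\mu_A(s_j,s_{j+1})\leq\frac12$, and $\mu'=1$ otherwise. In both cases $\mu'+e^x-1\leq\mu'e^{2x}$ for $x\geq0$. Also $2\eta\leq\lambda^{-5/2}\log2$ for large $A$. Recalling \eqref{xi}, we obtain
\begin{equation}\label{block}
\|Z(s_{j+1})\|_*\leq2^{\xi_j-1}\|Z(s_j)\|_*,\qquad\sup_{[s_j,s_{j+1}]}\|Z\|_*\leq2^{\xi_j}\|Z(s_j)\|_*,
\end{equation}
as long as the times involved are less than $T_\star$.

\step{3}{Conclusion}
For $t\in[s_J,s_{J+1}]$ with $t<T_\star$, the estimates \eqref{block} and \eqref{avg} give
\[
\|Z(t)\|_*\leq2\cdot2^{\xi_0+\dots+\xi_J-J}\leq2\sqrt2\cdot2^{-J/2}.
\]
This is \eqref{long}. It implies $\|n\|_\infty\leq\overline n+3N\leq4N$, which improves the bootstrap bound. By continuity and Theorem \ref{thm:local}, $T_\star=\infty$. \qed

\section{Examples of Chaotic Flows}\label{Sec:Ex}
We prove Corollary \ref{cor}. The cited papers use various units of length and time, which affects only the constants.

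\smallskip
\noindent\textbf{a) Stochastic Navier-Stokes flows.} On $\T^2$, consider
\[
\pa_tu+u\cdot\na u+\na p=\nu\de u+\mathcal Q\dot W,\qquad\na\cdot u=0,
\]
with any fixed $\nu>0$. On $\T^3$, replace $\nu\de$ by $\nu'\de-\nu\de^2$ with $\nu'\geq0$. Here $W$ is a cylindrical Wiener process on the mean-zero divergence-free fields. The operator $\mathcal Q$ is diagonal in the Fourier basis and comparable to $(-\de)^{-a/2}$ for some $a>5d/2$.

These equations have a unique stationary measure on a Sobolev space $H^\sigma\subset C^3$ \cite[Proposition 1.1]{BBPS21}. Let $u$ be the stationary solution. The standard moment bounds for $\sup_{t\leq1}\|u(t)\|_{H^\sigma}$ (see \cite{BBPS22,KuS}) give the first condition in \eqref{hypR}.

By \cite[Theorem 1.3]{BBPS21}, there are a deterministic $\gamma>0$ and random constants $D_A$ such that, for large $A$,
\[
\|S_0^tf\|_{L^2}\leq D_A\,A\,e^{-\gamma t}\|f\|_{L^2}\qquad\text{whenever }\overline f=0.
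\]
Moreover, $\mathbb E[D_A^2\,|\,u(0)]$ is bounded by a finite function of $u(0)$ that does not depend on $A$. Hence $\mathbb P(D_A>A)\to0$. Nash's estimate \cite{Nash}, which holds for every divergence-free drift, gives $\|S_{t-1}^tf\|_\infty\leq CA^{d/4}\|f\|_{L^2}$. On the event $\{D_A\leq A\}$ we thus have $\mu_A(0,t)\leq CA^{2+d/4}e^{-\gamma t}$ for $t\geq1$. This gives the second condition in \eqref{hypR}.

\smallskip
\noindent\textbf{b) The Pierrehumbert flow} \cite{Pierre}. This flow alternates between the shears $(\sin(x_2-\zeta),0)$ and $(0,\sin(x_1-\zeta))$ on time intervals of length $1/2$. A new independent uniform phase $\zeta$ is drawn on each interval. The flow is stationary under integer shifts and uniformly smooth in space. By \cite[Theorem 1.1 and Corollary 1.7]{CIS}, for large $A$,
\[
\|S_0^tf\|_\infty\leq D_A\,A^2e^{-\gamma t}\|f\|_{L^1}\qquad\text{whenever }\overline f=0,
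\]
with $\gamma>0$ deterministic and $\mathbb ED_A$ bounded independently of $A$. This gives \eqref{hypR}.

\smallskip
\noindent\textbf{c) Alternating shears in any dimension.} For large $A$, choose a realization in b) with $\mu_A(0,\tau)\leq A^{-1}$, where $\tau=\lceil C_0\log A\rceil$. Run it for time $\tau$ in each of the planes $(x_i,x_{i+1})$, $i=1,\dots,d-1$, and repeat this cycle periodically.

Let $\Pi_i$ be the average in $(x_i,x_{i+1})$, and let $E_i$ be the heat propagator for time $\tau/A$ in the other variables. As an operator on $L^\infty$, the $i$-th stage is within $2/A$ of $\Pi_iE_i$. These operators are commuting contractions, and their product is the average over $\T^d$. So one cycle contracts mean-zero functions by a factor of at most $2(d-1)/A$. Every time interval of length $2(d-1)\tau$ contains a full cycle, which gives \eqref{hyp} with $\beta=1$. \qed

\appendix
\section{}\label{App}
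We collect the standard estimates used above. The gradient bound is of Bernstein and Bakry-\'Emery type \cite{BE}.

\begin{lem}\label{lem:P}
Let $\ell\geq1$, and let $v$ be a locally bounded divergence-free field on $\R^d$ with $|\na v|\leq\ell$. Let $w\equiv1$. If $v(t,0)\equiv0$, we also allow $w=1+|y|^2$. Then, for $\sigma=t-s>0$,
\begin{align}
\|P_s^tf\|_w&\leq e^{C\ell\sigma}\|f\|_w,&\|\na P_s^tf\|_\infty&\leq e^{\ell\sigma}\|\na f\|_\infty,\label{P1}\\
\|\na P_s^tf\|_w&\leq C\sigma^{-1/2}e^{C\ell\sigma}\|f\|_w,&\|P_s^t\na\cdot F\|_w&\leq C\sigma^{-1/2}e^{C\ell\sigma}\|F\|_w.\label{P2}
\end{align}
\end{lem}

\begin{proof}
By approximation, we may assume that $v$ is smooth and that $f$ and $F$ are smooth with compact support. Let $\mathcal D=\pa_t+v\cdot\na-\de$. For $k=1,2$ we have $|\mathcal Dw^k|\leq C\ell w^k$, so $P_s^tw^k\leq e^{C\ell\sigma}w^k$. This gives the first bound in \eqref{P1}.

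For $f_t=P_s^tf$ we have
\[
\mathcal D|\na f_t|^2\leq2\ell|\na f_t|^2,\qquad\mathcal Df_t^2=-2|\na f_t|^2.
\]
The first relation gives the second bound in \eqref{P1}. Together they show that $f_t^2+2\sigma e^{-2\ell\sigma}|\na f_t|^2$ is a subsolution of $\mathcal D$. Therefore
\[
2\sigma e^{-2\ell\sigma}|\na f_t|^2\leq P_s^t(f^2)\leq\|f\|_w^2\,e^{C\ell\sigma}w^2,
\]
which is the first bound in \eqref{P2}.

Finally, let $F_t$ solve $\mathcal DF_t=(F_t\cdot\na)v$ with $F_s=F$. Since $\na\cdot v=0$, taking the divergence gives $\mathcal D(\na\cdot F_t)=0$. Hence $P_s^t\na\cdot F=\na\cdot F_t$. In the formula
\[
F_t=P_s^tF+\int_s^tP_r^t\big[(F_r\cdot\na)v\big]dr,
\]
the bound \eqref{P1} and Gr\"onwall's inequality give $\|F_t\|_w\leq Ce^{C\ell\sigma}\|F\|_w$. The first bound in \eqref{P2} then gives $\|\na F_t\|_w\leq C(\sigma^{-1/2}+\ell\sigma^{1/2})e^{C\ell\sigma}\|F\|_w$. This implies the second bound in \eqref{P2}.
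\end{proof}

\begin{lem}\label{lem:G}
Let $a,b,\gamma>0$. Suppose that $\varphi\geq0$ is bounded on $[0,T]$ and that
\[
\varphi(t)\leq ae^{\gamma t}+b\int_0^t(t-r)^{-1/2}e^{\gamma(t-r)}\varphi(r)\,dr.
\]
Then $\varphi(t)\leq2a\,e^{(\gamma+4\pi b^2)t}$.
\end{lem}

\begin{proof}
Let $\Lambda=\sup_{t\leq T}e^{-(\gamma+4\pi b^2)t}\varphi(t)$. Then $\Lambda\leq a+b\Lambda\int_0^\infty r^{-1/2}e^{-4\pi b^2r}dr=a+\Lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
A mild solution is a solution of
\[
n(t)=S_0^tn_\ini-\frac1A\int_0^tS_r^t\na\cdot(n\na\cc)\,dr,\qquad\cc(t)=S_0^t\cc_\ini+\frac1A\int_0^tS_r^t(n-\overline n)\,dr.
\]
By Lemma \ref{lem:P}, the right sides define a contraction on a ball of $C([0,T];C\times C^1)$. The time $T$ depends only on $A$, the local Lipschitz bound of $u$, and $\|n_\ini\|_\infty+\|\cc_\ini\|_{C^1}$. The second formula shows that $\|\cc\|_{C^1}$ stays bounded on any finite interval on which $n$ does. This gives the continuation criterion.

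The density is a weak solution of a linear parabolic equation in divergence form with bounded drift. Testing this equation with the negative part of $n$ shows that $n\geq0$; the same argument gives the comparison principle used in Section \ref{Sec:Gen}. Higher regularity follows from the Schauder estimates.
\end{proof}

\end{document}
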